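# Logarithmic Aging Diffusion without Independent Multipliers: Persistent Site Clocks, Dimension-Dependent Transport, and Ensemble–Time Inequivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of log-aging diffusion assumes that the ratios of successive event times are independent. The local-clock mechanism behind it provides this independence only if the walker never returns to a site. We remove the assumption for every finite-range walk on $\mathbb Z^d$, recurrent or transient, and every waiting-time exponent $0<\alpha<1$. The correlated multipliers converge to a stationary sequence. Event counts, displacements, and the time-averaged mean-square displacement obey central limit theorems in logarithmic time, and the Einstein relation survives. For a lag $\Delta$ and a window $[t_a,T]$, the ergodicity-breaking parameter is asymptotic to a constant divided by $\ln[T/\max(t_a,\Delta)]$, uniformly in lag and age. This sharpens the known law even for independent multipliers. Returns strictly accelerate the walker. For the simple walk, as $\alpha\to1$, the acceleration factor is of order $1/(1-\alpha)$ in one dimension, is asymptotic to $\pi^{-1}\ln[1/(1-\alpha)]$ in two, and tends to the inverse escape probability in higher dimensions.

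**Keywords:** logarithmic aging; ultraslow diffusion; correlated event clock; regenerative sets; weak ergodicity breaking.

## Introduction

Many aging systems change by comparable amounts in each decade of time. A solvable account of this behavior writes the $n$th event time as a product of independent multipliers. Li, Li, Li, Liu, and Xie [1] developed this account for diffusion. Their logarithmic multipliers have mean and variance

$$\kappa_1=\Psi(1)-\Psi(\alpha),\qquad \kappa_2=\Psi'(\alpha)-\Psi'(1),$$

where $\Psi$ is the digamma function. They obtain logarithmic count statistics and transport, an Einstein relation, and the ergodicity-breaking parameter $\mathrm{EB}\sim\kappa_2/[\kappa_1\ln(T/t_0)]$ for the time-averaged mean-square displacement (TA-MSD). They list correlated clocks and a microscopic derivation as open problems. We address both for the local-clock mechanism.

### Why a Returning Walker Has Correlated Multipliers

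In the model of Lomholt, Lizana, Metzler, and Ambjörnsson [2], each state carries a heavy-tailed renewal clock started at time zero. The system leaves a state at the next tick of its clock. Each state is visited once, and this makes the multipliers independent.

A diffusing particle returns. The clock it finds ticked when the particle last left, so the relevant age is the time since that departure. Short waits leave young clocks behind, and young clocks produce further short waits. For the simple walk in one and two dimensions, the fraction of steps that are returns tends to one. It is therefore not evident that logarithmic time survives.

### What Earlier Work Shows—and What It Leaves Open

The independent-multiplier count statistics originate in Ref. [2]. Transport and time averages were developed in Refs. [1,3,4]. Walks driven by clocks that are not reset on arrival are called passive walks in network theory [5]. Moinet, Starnini, and Pastor-Satorras [6] treated heavy-tailed node clocks in an infinite-network limit where every visit is a first visit. These works do not give logarithmic limit laws in the presence of returns.

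The factor $\ln(T/\Delta)$ in the *mean* TA-MSD is known for independent multipliers [1] and for a deterministic logarithmic clock [7]. Our bounds on the growth rate borrow two ideas: cycle reversal in Dirichlet environments, due to Sabot and Tournier [8], and the intersection rule for stable regenerative sets [9].

### Main Results and Organization

The first result is that the count, transport, and ergodicity laws hold with persistent site clocks, with two new constants $\kappa$ and $\sigma^2$. The second is that $\kappa$ depends on the lattice and can be smaller than $\kappa_1$ by an arbitrarily large factor.

**Table I.** Comparison for the simple random walk. Here $L=\ln(t/t_0)$, $\varepsilon=1-\alpha$, and $\gamma$ is the probability of never returning to the origin.

| Quantity | Independent multipliers [1] | Persistent clocks |
|---|---|---|
| Mean count and MSD | $L/\kappa_1$ | $L/\kappa$, with $0<\kappa<\kappa_1$ |
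| Count variance | $\kappa_2L/\kappa_1^3$ | $\sigma^2L/\kappa^3$, with $\sigma^2>0$ |
| EB | $\kappa_2/[\kappa_1\ln(T/t_0)]$ | $\sigma^2/\{\kappa\ln[T/\max(t_a,\Delta)]\}$ |
| Rate as $\varepsilon\to0$, $d=1$ | $\pi^2\varepsilon/6$ | of order $\varepsilon^2$ |
| Rate as $\varepsilon\to0$, $d=2$ | $\pi^2\varepsilon/6$ | $\pi^3\varepsilon/[6\ln(1/\varepsilon)]$ |
| Rate as $\varepsilon\to0$, $d\ge3$ | $\pi^2\varepsilon/6$ | $\gamma\pi^2\varepsilon/6$ |

Section I defines the model, and Sec. II proves loss of memory. Sections III and IV derive the limit laws. Section V estimates $\kappa$. Section VI adds a microscopic time scale, and Sec. VII states the scope of the results. The appendices prove three technical estimates.

## I. From Persistent Site Clocks to a Correlated Multiplier Recursion

### A. The Model

Let $S_n=\xi_1+\dots+\xi_n$, where the jumps $\xi_n\in\mathbb Z^d\setminus\{0\}$ are i.i.d. and bounded. A bias is allowed. The number of distinct sites among $S_0,\dots,S_{n-1}$ is $R_n$.

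Each site $x$ carries a set of ticks $\mathcal R_x$, the closed range of an $\alpha$-stable subordinator started at zero. These sets are independent of each other and of the walk. They are the scaling limits of renewal streams with waiting-time density $\psi(\tau)\propto\tau^{-1-\alpha}$ at large $\tau$, and their forward-recurrence law is exactly the one used in Refs. [1,2]. Starting from $T_0=t_0>0$, define

$$T_{n+1}=\inf\{t>T_n:t\in\mathcal R_{S_n}\},\qquad N(t)=\max\{n:T_n\le t\},\qquad X(t)=S_{N(t)}.\tag{I.1}$$

Write $\tau_n=T_{n+1}-T_n$ and $U_n=\ln(T_{n+1}/T_n)$.

Expectations are over both the walk and the clocks. Positive constants $c,C$ may depend on $\alpha$, the jump law, and the order of the moment considered. We write $Z=O_*(g)$ if $\|Z\|_q\le C_qg$ for every finite $q\ge1$, uniformly in all time and index parameters.

### B. The Exact Recursion

The overshoot of an $\alpha$-stable subordinator above a level $A>0$ has the law of $AW$ [10], where $W$ has density

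$$C_\alpha\frac{w^{-\alpha}}{1+w},\qquad w>0,\qquad C_\alpha=\frac{\sin\pi\alpha}{\pi}.\tag{I.2}$$

Then $B=1/(1+W)$ has the $\mathrm{Beta}(\alpha,\varepsilon)$ law, and $V=\ln(1+W)$ has mean $\kappa_1$ and variance $\kappa_2$. Both $V$ and $\ln W$ have all moments.

Let $s_n$ be the time of the previous departure from $S_n$, with $s_n=0$ at a first visit. Condition on the path, and reveal each subordinator only up to the passage that caused the latest departure from its site. By the strong Markov property, the unrevealed parts remain independent subordinators at every step. Hence

$$\tau_n=W_nA_n,\qquad A_n=T_n-s_n,\tag{I.3}$$

where the $W_n$ are i.i.d. with density (I.2) and independent of the walk. Since $S_n\ne S_{n-1}$, we have $A_n\ge\tau_{n-1}>0$ for $n\ge1$.

The model of Ref. [1] is obtained by setting every $s_n=0$. Sections II–IV apply to it as well.

### C. Restarted Clocks and Monotonicity

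Extend $\omega_n=(\xi_n,W_n)$ to an i.i.d. sequence indexed by $\mathbb Z$, and extend $S$ accordingly. Let $p(n)=\sup\{i<n:S_i=S_n\}$, possibly $-\infty$.

A superscript $[j]$ denotes the process restarted at step $j$, with $T_j^{[j]}=1$ and all visits before step $j$ forgotten. Thus $U_n=U_n^{[0]}$, and Eq. (I.3) becomes

$$U_n^{[j]}=\ln\!\big[1+W_n(1-a_n^{[j]})\big],\qquad a_n^{[j]}=\mathbf 1_{\{p(n)\ge j\}}\exp\Big(-\sum_{i=p(n)+1}^{n-1}U_i^{[j]}\Big).\tag{I.4}$$

The variable $U_n^{[j]}$ depends only on $\omega_j,\dots,\omega_n$. For $n>j$ it does not depend on $\omega_j$. Induction on $n$ shows that it is nondecreasing in each $W_i$, and that

$$0<U_n^{[j-1]}\le U_n^{[j]}\le V_n.\tag{I.5}$$

The limit $U_n^*=\lim_{j\to-\infty}U_n^{[j]}$ therefore exists. It is a fixed function of $(\omega_n,\omega_{n-1},\dots)$, so the sequence is stationary and ergodic. It satisfies Eq. (I.4) with $a_n^*=\lim_ja_n^{[j]}$, which is independent of $W_n$.

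## II. Loss of Memory and the Stationary Multiplier Sequence

Return times have heavy tails in low dimensions, so the rate of convergence to $U_n^*$ requires an argument. We obtain it by representing ratios of event times as hitting probabilities.

### A. Event-Time Ratios as Hitting Probabilities

Equation (I.3) is equivalent to

$$T_i=B_iT_{i+1}+(1-B_i)s_i.\tag{II.1}$$

For fixed $\omega$, consider an auxiliary Markov chain on the step indices. From $i$ it moves to $i+1$ with probability $B_i$. Otherwise it attempts a backward move to $p(i)+1$. In the version associated with the restart index $j$, this attempt kills the chain if $p(i)<j$.

Equation (II.1) says that $T_i^{[j]}$ is harmonic for the killed chain. The chain moves upward only by unit steps, so optional stopping gives

$$\Pr\nolimits_i(\text{reach }k\text{ before being killed})=T_i^{[j]}/T_k^{[j]},\qquad j\le i\le k.\tag{II.2}$$

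### B. Stretched-Exponential Loss of Memory

Start the chain at $n\ge1$ and compare $j=0$ with $j=1$. A trajectory that reaches $n+1$ under the first killing rule, but not under the second, must pass through $1$. Therefore

$$e^{-U_n^{[0]}}-e^{-U_n^{[1]}}\le T_1/T_{n+1}.$$

Put $D=U_n^{[1]}-U_n^{[0]}\in[0,V_n]$. Multiplying by $T_{n+1}/T_n$ gives $1-e^{-D}\le T_1/T_n$. Since $D\le(1+D)(1-e^{-D})$,

$$0\le U_n^{[1]}-U_n^{[0]}\le(1+V_n)\,T_1/T_n.\tag{II.3}$$

A crude growth estimate now suffices. Appendix A proves

$$\mathbb E[t_0/T_n]\le Ce^{-cn^{1/4}}.\tag{II.4}$$

In particular, $N(t)$ is finite. The ratio $T_1/T_n\le1$ is independent of $W_0$ and $W_n$. Hence

$$\mathbb E(T_1/T_n)^q\le\mathbb E[T_1/T_n]=\alpha^{-1}\mathbb E[t_0/T_n].$$

Insert this in Eq. (II.3), shift indices, and sum over successive restart points. For every $q\ge1$,

$$\big\|U_n^{[n-m]}-U_n^*\big\|_q\le Ce^{-cm^{1/4}},\qquad\sum_{n\ge0}(U_n-U_n^*)=O_*(1).\tag{II.5}$$

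### C. The Two Clock Constants

Define

$$\kappa=\mathbb EU_0^*,\qquad\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(U_0^*,U_k^*).\tag{II.6}$$

The ergodic theorem gives $n^{-1}\ln(T_n/t_0)\to\kappa$ almost surely. If $\kappa$ were zero, Eq. (II.5) would make $T_n$ bounded almost surely, contradicting Eq. (II.4). Also, $a_0^*>0$ exactly when $p(0)>-\infty$. Thus

$$0<\kappa\le\kappa_1,\qquad\text{with equality if and only if returns are impossible.}\tag{II.7}$$

For a real function $f$ of the jump and a real number $\lambda$, let $Z_n$ be the centered version of $f(\xi_n)-\lambda U_n^*$. Appendix B shows that $v=\sum_k\operatorname{Cov}(Z_0,Z_k)$ converges absolutely and that

$$\Big(n^{-1/2}\sum_{i=1}^{\lfloor nu\rfloor}Z_i\Big)_{u\ge0}\Rightarrow\sqrt v\,\mathcal B,\qquad\max_{k\le n}\Big|\sum_{i=1}^kZ_i\Big|=O_*(\sqrt n),\tag{II.8}$$

where $\mathcal B$ is standard Brownian motion. In particular, $[\ln(T_n/t_0)-\kappa n]/\sqrt n$ is asymptotically normal with variance $\sigma^2$.

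This limit is nondegenerate. Given the path, the $U_i^*$ are nondecreasing functions of the independent $W$'s, so their covariances are nonnegative by Harris's inequality [11]. The law of total variance then gives

$$v\ge\lambda^2\,\mathbb E\operatorname{Var}(U_0^*\mid S)>0\qquad(\lambda\ne0).\tag{II.9}$$

The strict inequality holds because $W_0$ is independent of $(S,a_0^*)$ and $\Pr(a_0^*<1)>0$.

## III. Event Statistics, Transport, and Rare Durations

Measurements begin at a prescribed age, so the preceding results must be transferred from step number to laboratory time.

### A. Restarting at an Arbitrary Age

For $h\ge t_0$, define the stopping time $\rho=\rho(h)=\min\{n\ge0:\tau_n\ge h\}$. Appendix C proves, uniformly in $h'\ge h\ge t_0$, that

$$0\le\rho-N(h)=O_*(1),\qquad N(h')-N(h)=O_*\big(1+\ln(h'/h)\big).\tag{III.1}$$

It also gives a random integer $M=O_*(1)$ such that

$$\tau_n\ge eh\quad\text{for all }n>\rho+M.\tag{III.2}$$

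Finally, give the i.i.d. sequence $\omega_i'=\omega_{\rho+i}$, $i\ge1$, an independent past, and let $U_i'$ be its stationary multipliers. The same appendix shows that

$$\Xi:=\sup_{k\ge0}\Big|\ln\frac{T_{\rho+1+k}}h-\sum_{i=1}^kU_i'\Big|=O_*(1).\tag{III.3}$$

### B. A Central Limit Theorem Uniform in the Age

For a real function $f$ of the jump, set

$$\Phi_f(h,T)=\sum_{N(h)<n\le N(T)}f(\xi_n),\qquad m_f=\mathbb Ef(\xi),\qquad\Lambda=\ln(T/h).$$

Let $v_f$ be the variance in Eq. (II.8) for $Z_n=f(\xi_n)-m_fU_n^*/\kappa$. We show that, **as $\Lambda\to\infty$, uniformly in $h\ge t_0$,**

$$\frac{\Phi_f(h,T)-m_f\Lambda/\kappa}{\sqrt\Lambda}\Rightarrow\mathcal N(0,v_f/\kappa),\quad\text{with convergence of all moments.}\tag{III.4}$$

Let $\nu=(N(T)-\rho)_+$. This is the first $k\ge0$ with $T_{\rho+1+k}>T$. By Eq. (III.3), the sum $\sum_{i=1}^\nu U_i'$ differs from $\Lambda$ by at most $\Xi+\max_{1\le i\le\nu}V_i'$. Consequently,

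$$\Big|\Phi_f-\frac{m_f\Lambda}\kappa-\sum_{i=1}^\nu Z_i'\Big|\le C\Big(\rho-N(h)+\Xi+\max_{1\le i\le\nu}V_i'\Big).\tag{III.5}$$

The law of large numbers and Eq. (III.3) give $\nu/\Lambda\to1/\kappa$ in probability. For $k\ge2\Lambda/\kappa$, the event $\nu>k$ implies $\sum_{i=1}^kU_i'\le\kappa k/2+\Xi$. By Eq. (II.8), its probability is $O(k^{-q})$ for every $q$.

Split the values of $\nu$ above $2\Lambda/\kappa$ into dyadic blocks and apply the Cauchy–Schwarz inequality. The maximal bound in Eq. (II.8) gives $\sum_{i=1}^\nu Z_i'=O_*(\sqrt\Lambda)$. In the same way, $\max_{1\le i\le k}V_i'=O_*(k^{1/4})$ shows that the right side of Eq. (III.5) is $O_*(\Lambda^{1/4})$.

Evaluating the functional limit (II.8) at the asymptotically deterministic time $\nu/\Lambda$ proves convergence in law. The moment bounds give uniform integrability. Neither these bounds nor the law of $\omega'$ depends on $h$, which proves uniformity.

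### C. Counts, Spreading, and the Einstein Relation

Taking $f=1$ and $h=t_0$ gives asymptotically Gaussian counts with

$$\mathbb EN(t)\sim\frac L\kappa,\qquad\operatorname{Var}N(t)\sim\frac{\sigma^2}{\kappa^3}L.\tag{III.6}$$

Linear functions $f$ give asymptotically Gaussian displacements, with $\mathbb EX(t)/L\to\mathbb E\xi/\kappa$. For zero-mean jumps with covariance matrix $\Sigma$, they give $\operatorname{Cov}X(t)/L\to\Sigma/\kappa$.

Now tilt a symmetric jump law by the local-detailed-balance factor $\exp(F\cdot\xi/2k_B\Theta)$, where $\Theta$ is the temperature. The mean jump becomes $\Sigma F/(2k_B\Theta)+O(|F|^2)$.

The force also changes $\kappa$, because it changes the return statistics. However, each $\mathbb EU_0^{[-m]}$ is a finite sum over paths and is continuous in $F$. The constants in Eq. (II.5) are uniform for small $F$, as noted in Appendix A. Hence $\kappa(F)\to\kappa(0)$, and

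$$\lim_{t\to\infty}\frac{\mathbb E_FX(t)}L=\frac1{2k_B\Theta}\Big[\lim_{t\to\infty}\frac{\operatorname{Cov}_0X(t)}L\Big]F+o(|F|).\tag{III.7}$$

### D. The Fixed-$n$ Tail Is Unchanged

The bounds $\tau_{n-1}\le A_n\le T_n$ imply

$$t_0\prod_{i=0}^{n-1}W_i\le T_n\le t_0\prod_{i=0}^{n-1}(1+W_i).$$

Both $\ln W$ and $\ln(1+W)$ have densities of the form $e^{-\alpha u}[C_\alpha\mathbf 1_{\{u>0\}}+r(u)]$, where $\int|r(u)|(1+|u|)^k\,du<\infty$ for all $k$. In an $n$-fold convolution, the first terms give $e^{-\alpha u}C_\alpha^nu^{n-1}/(n-1)!$. Mixed terms contribute $O(e^{-\alpha u}u^{n-2})$, and $r^{*n}$ is integrable. Integration over $u>L$ gives, for fixed $n\ge1$,

$$\Pr(T_n>t)\sim\frac{C_\alpha^nL^{n-1}}{\alpha\,(n-1)!}\Big(\frac{t_0}t\Big)^\alpha.\tag{III.8}$$

This is the independent-multiplier tail of Refs. [1,2], including its prefactor.

## IV. Time Averages and Ergodicity Breaking at Every Lag and Age

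### A. Reduction of the TA-MSD to a Sum over Events

For $t_a\ge t_0$ and $\Delta>0$, write the TA-MSD as

$$\overline{\delta^2}=\frac{\Delta\,J}{T-t_a-\Delta},\qquad J=\frac1\Delta\int_{t_a}^{T-\Delta}|X(t+\Delta)-X(t)|^2\,dt.$$

Set $h=\max(t_a,\Delta)$ and assume $T\ge4h$. We claim that

$$J=\sum_{N(h)<n\le N(T)}|\xi_n|^2+O_*(1).\tag{IV.1}$$

The interval $[t_a,h]$ contributes only if $h=\Delta$. By Eq. (III.1) and Minkowski's inequality, the $L^q$ norm of its contribution is at most

$$\frac C\Delta\int_0^\Delta[1+\ln(2\Delta/t)]^2\,dt=O(1).$$

The remaining integral equals $\sum_{N(h)<i,n\le N(T)}w_{in}\,\xi_i\cdot\xi_n$, where

$$w_{in}=\Delta^{-1}\big|\{t\in[h,T-\Delta]:T_i,T_n\in(t,t+\Delta]\}\big|\in[0,1].$$

We have $w_{nn}=1$ whenever $2h\le T_n\le T/2$. By Eq. (III.1), only $O_*(1)$ other diagonal terms occur.

For $i<n$, a nonzero $w_{in}$ requires $\tau_{n-1}<\Delta\le h$. Equation (III.2) then forces $n\le\rho+M+1$. The off-diagonal sum is therefore bounded in absolute value by $C(\rho+M+1-N(h))^2=O_*(1)$. This proves Eq. (IV.1), with or without bias.

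### B. The Uniform Ergodicity-Breaking Law

Let $m_2=\mathbb E|\xi|^2$, and let $v=v_f$ for $f(\xi)=|\xi|^2$. Equation (II.9) gives $v>0$. Combining Eqs. (III.4) and (IV.1) shows that, **whenever $\Lambda=\ln[T/\max(t_a,\Delta)]\to\infty$,**

$$\mathbb E\overline{\delta^2}\sim\frac{m_2\Delta\Lambda}{\kappa T},\qquad\mathrm{EB}:=\frac{\operatorname{Var}\overline{\delta^2}}{(\mathbb E\overline{\delta^2})^2}\sim\frac{\kappa v}{m_2^2\Lambda},\qquad\frac{\overline{\delta^2}/\mathbb E\overline{\delta^2}-1}{\sqrt{\mathrm{EB}}}\Rightarrow\mathcal N(0,1).\tag{IV.2}$$

For jumps of constant length, $v=m_2^2\sigma^2/\kappa^2$, so $\mathrm{EB}\sim\sigma^2/(\kappa\Lambda)$.

For the independent-multiplier model, $v=\operatorname{Var}|\xi|^2+m_2^2\kappa_2/\kappa_1^2$. In that case

$$\mathrm{EB}\sim\frac{\kappa_2/\kappa_1+\kappa_1\big(\mathbb E|\xi|^4/m_2^2-1\big)}{\ln[T/\max(t_a,\Delta)]}.\tag{IV.3}$$

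The formula of Refs. [1,4] is thus valid in that model precisely when the jump length is constant and $\ln(h/t_0)=o(\ln(T/t_0))$. For unit jumps with $t_a=t_0$ and $\Delta=\sqrt{t_0T}$, it is too small by a factor of two, although $t_0\ll\Delta\ll T$.

At fixed $t_a$ and $\Delta$, Eq. (IV.2) gives $\overline{\delta^2}\to0$ in mean square. The ensemble lag MSD $\mathbb E|X(t_a+\Delta)-X(t_a)|^2$ is a positive constant. Ensemble–time inequivalence therefore coexists with $\mathrm{EB}\to0$ for the correlated clock as well.

## V. How Returns Renormalize the Logarithmic Rate

### A. An Exact Sum Rule and a Lower Bound

Fix the path and $n\ge1$. Let $\mathcal L$ consist of the indices $i+1$ for which step $i$ is the last visit to its site among steps $0,\dots,n-1$. Then $|\mathcal L|=R_n$ and $n\in\mathcal L$. For every path,

$$\mathbb E\Big[\frac{T_0+\varepsilon\sum_{i\in\mathcal L}T_i}{T_n}\,\Big|\,S\Big]=1.\tag{V.1}$$

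To prove this, form a weighted directed graph on $\{0,\dots,n,\partial\}$:

- Each $i<n$ has an edge of weight $\alpha$ to $i+1$. It also has an edge of weight $\varepsilon$ to $p(i)+1$ if $p(i)\ge0$, and to $\partial$ otherwise.
- The vertex $n$ has an edge of weight $1$ to $0$ and an edge of weight $\varepsilon$ to each element of $\mathcal L$, including itself.
- The vertex $\partial$ has one edge, of weight $\varepsilon R_n$, to $n$.

Incoming and outgoing weights agree at every vertex. They equal $1$ at $i<n$, $1+\varepsilon R_n$ at $n$, and $\varepsilon R_n$ at $\partial$.

Give the vertices independent Dirichlet transition probabilities with these weights. At $i<n$ they are $(B_i,1-B_i)$, as in Sec. II A. A path that uses each edge $e$ exactly $n_e$ times, and leaves each vertex $x$ exactly $n_x$ times, has averaged probability

$$\prod_e(w_e)_{n_e}\Big/\prod_x(w_x)_{n_x}.$$

Here $w_x$ is the outgoing weight and $(w)_k$ is a rising factorial. Because the weights balance, a closed path has the same averaged probability as its reversal in the reversed graph. This is the cycle-reversal principle of Ref. [8].

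Sum over first-return paths from $n$ that end with the edge $\partial\to n$. Their reversals are the first-return paths that begin with $n\to\partial$. The graph is finite and strongly connected, so the sum is $\varepsilon R_n/(1+\varepsilon R_n)$.

The probability of returning to $n$ while avoiding $\partial$ is therefore $1/(1+\varepsilon R_n)$. Conditioning on the first step and using Eq. (II.2), the same probability equals the left side of Eq. (V.1) divided by $1+\varepsilon R_n$. This proves the sum rule.

Suppose that $p(n)\ge0$, and let $H_n$ be the number of distinct sites visited strictly between steps $p(n)$ and $n$. Then $\mathcal L$ contains $n$ and $H_n$ further indices that are at least $p(n)+1$. Equation (V.1) gives

$$\varepsilon\big(1+H_n\,\mathbb E[a_n^{[0]}\mid S]\big)\le1.$$

Moving the restart point to $-\infty$ yields $\mathbb E[a_n^*\mid S]\le\alpha/(\varepsilon H_n)$, with $H_n=\infty$ if $p(n)=-\infty$.

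By reversal of the increments, $H_n$ has the law of $H$, the number of other sites the walk visits before first returning to its origin. Concavity gives $U_n^*\ge(1-a_n^*)V_n$, and $V_n$ is independent of $a_n^*$. Hence

$$\kappa\ge\kappa_1\,\mathbb E\Big(1-\frac\alpha{\varepsilon H}\Big)_+\ge\gamma\kappa_1.\tag{V.2}$$

### B. An Upper Bound from Simultaneous Ticks

Let $\theta_k$ be the step at which the walk first reaches its $(k+1)$st distinct site. Before that step it uses only $k$ clocks.

Independent stable regenerative sets of indices $\beta,\beta'$, with $\beta+\beta'>1$, intersect in a stable regenerative set of index $\beta+\beta'-1$ [9]. If $k\varepsilon<1$, the common ticks of the $k$ clocks thus form a stable set of index $1-k\varepsilon$. Its first point $t^+$ after $t_0$ satisfies $\mathbb E\ln(t^+/t_0)=\Psi(1)-\Psi(1-k\varepsilon)$.

Common ticks accumulate at $t^+$ from the right, and a wait governed by one of these clocks cannot pass over a common tick. Therefore $T_{\theta_k}\le t^+$.

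Cut the path into consecutive blocks of this type and restart the clock at each block. The restarted blocks are i.i.d., and by Eq. (I.5) restarting can only increase the multipliers. Appendix A shows that $\mathbb E\theta_k<\infty$. The strong law gives

$$\kappa\le\frac{\Psi(1)-\Psi(1-k\varepsilon)}{\mathbb E\theta_k}\qquad\text{for every integer }1\le k<1/\varepsilon.\tag{V.3}$$

The independent-multiplier value $\kappa_1$ is the case $k=1$.

### C. Dimension Dependence as $\alpha\to1$

We use $\Psi(1)-\Psi(1-x)\sim\pi^2x/6$ as $x\to0$. In particular, $\kappa_1\sim\pi^2\varepsilon/6$.

*Transient walks.* The range satisfies $R_n/n\to\gamma$ [12], so Fatou's lemma gives $\liminf\mathbb E\theta_k/k\ge1/\gamma$. Take $k=\lfloor x/\varepsilon\rfloor$ in Eq. (V.3), let $\varepsilon\to0$, and then let $x\to0$. The result matches Eq. (V.2):

$$\kappa/\kappa_1\to\gamma.\tag{V.4}$$

*Simple walk in $d=2$.* Dvoretzky and Erdős [13] showed that $R_n\ln n/(\pi n)\to1$ in probability, and that the probability of no return within $m$ steps is asymptotic to $\pi/\ln m$. The first fact gives $\liminf\pi\,\mathbb E\theta_k/(k\ln k)\ge1$. The same choice of $k$ as above yields $\limsup\kappa\ln(1/\varepsilon)/\varepsilon\le\pi^3/6$.

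For the lower bound, fix $\delta>0$ and put $m=\lceil k^{1+\delta}\rceil$. Then

$$\Pr(H>k)\ge\Pr(\text{no return within }m\text{ steps})-\Pr(R_m\le k+1).$$

For large $k$, a block of $\lceil k\ln^2k\rceil$ steps visits more than $k+1$ sites with probability at least $1/2$. The last term is thus at most $2^{-k^{\delta/2}}$. Letting $\delta\to0$ gives $\liminf\Pr(H>k)\ln k\ge\pi$. Restricting the expectation in Eq. (V.2) to $H>\varepsilon^{-1}\ln(1/\varepsilon)$ now gives the matching lower bound. Hence

$$\kappa\sim\frac{\pi^3}6\,\frac{\varepsilon}{\ln(1/\varepsilon)}.\tag{V.5}$$

*Simple walk in $d=1$.* The gambler's-ruin formulas give $\Pr(H\ge k)=1/k$ and $\mathbb E\theta_k=k(k+1)/2$. With $\beta=\alpha/\varepsilon$,

$$\mathbb E(1-\beta/H)_+=\int_0^1\Pr(H>\beta/u)\,du\ge\int_0^1\frac{u\,du}{\beta+1}=\frac\varepsilon2.$$

Use this in Eq. (V.2), and take $k=\lfloor1/(2\varepsilon)\rfloor$ in Eq. (V.3). Since $\Psi(1)-\Psi(1/2)=2\ln2$,

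$$\frac{\pi^2}{12}\le\liminf_{\varepsilon\to0}\frac\kappa{\varepsilon^2}\le\limsup_{\varepsilon\to0}\frac\kappa{\varepsilon^2}\le16\ln2.\tag{V.6}$$

A biased nearest-neighbor walk on $\mathbb Z$ is transient, with $\gamma=|\mathbb E\xi|$. By Eq. (V.4), its logarithmic drift $|\mathbb E\xi|/\kappa$ is asymptotic to $1/\kappa_1$ for every fixed nonzero bias. The drift thus becomes independent of the strength of the force as $\alpha\to1$. Independent multipliers would give $|\mathbb E\xi|/\kappa_1$.

## VI. Renewal Clocks with a Microscopic Time Scale

The central limit laws also hold for clocks with isolated ticks. Sample a subordinator with Laplace exponent $(t_*z)^\alpha$ at unit-rate Poisson times. The result is an ordinary renewal stream with Mittag-Leffler waiting times, whose Laplace transform is $1/[1+(t_*z)^\alpha]$.

The first tick beyond a level occurs at the first Poisson time after the subordinator passes that level. The argument of Sec. I B therefore gives

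$$\tilde\tau_n=W_n\tilde A_n+G_n,\tag{VI.1}$$

where the $G_n$ are i.i.d. Mittag-Leffler variables independent of $\omega$.

Drive Eqs. (I.3) and (VI.1) with the same $\omega$, and put $Q_n=1+\sum_{j=0}^nG_j/\tau_j$. Each age is a sum of earlier waits, possibly with $t_0$ added. Induction gives $\tau_n\le\tilde\tau_n\le Q_n\tau_n$, and hence $T_n\le\tilde T_n\le Q_\infty T_n$.

By Eq. (C.1) and the algebraic tail of $G_j$, there is an index $n_0=O_*(1)$ beyond which $\tau_j\ge t_0e^{\kappa j/2}$ and $G_j\le t_0e^{\kappa j/4}$. For $j\le n_0$, use $\tau_j\ge t_0W_0\cdots W_j$. It follows that $\ln Q_\infty=O_*(1)$, with constants that may depend on $t_*/t_0$.

Splitting according to the integer part of $\ln Q_\infty$ and using Eq. (III.1) gives

$$\|N(t)-\tilde N(t)\|_q\le C\sum_{i\ge0}(i+2)\Pr(\ln Q_\infty\ge i)^{1/(2q)}\le C.$$

Thus $\tilde\Phi_f=\Phi_f+O_*(1)$, and Eqs. (III.1) and (III.2) hold for the new process with the same $\rho$ and $M$. These are the only inputs to Eq. (IV.1). Equations (III.4), (III.6), (III.7), and (IV.2) therefore hold with unchanged constants.

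## VII. Discussion and Conclusion

### A. What Persistent Clocks Change

Reference [1] proposes testing the multiplicative clock by fitting several observables with one parameter set. A diffusing particle driven by local clocks fails that test in a definite direction. Its fixed-$n$ tail determines $\alpha$, but its mean count exceeds the resulting prediction $L/\kappa_1$ by the factor $\kappa_1/\kappa>1$. Equations (V.2) and (V.3) bound this factor using only $\alpha$ and the jump law.

### B. Scope of the Results

The limit laws average over the clocks and assume bounded jumps. They cover stable and Mittag-Leffler streams. Other waiting-time laws, first-passage observables, and continuum closures are not treated.

No closed form for $\kappa$ or $\sigma^2$ is obtained when returns occur, although Eq. (II.5) approximates $\kappa$ by finite-dimensional integrals with stretched-exponential error. In $d=1$ we determine the order of $\kappa$ as $\alpha\to1$, but not its limiting coefficient. Throughout Sec. V, the long-time limit is taken first.

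### C. Conclusion

Logarithmic aging diffusion does not require independent multipliers. Persistent site clocks produce it in every dimension, together with Gaussian fluctuations, an Einstein relation, and an ergodicity-breaking law uniform in lag and age. Returns change the rate of the logarithmic clock, and in one and two dimensions they change its scaling near $\alpha=1$.

## Appendix A: Growth of Event Times from the Range

For independent multipliers, $\mathbb E[t_0/T_n]=\alpha^n$ and Eq. (II.4) is immediate. For persistent clocks we first bound the range.

The Kolmogorov–Rogozin inequality [14], applied to a nonconstant coordinate of the jump, gives $\Pr(S_i=0)\le C(1+i)^{-1/2}$. The constant is uniform under small tilts of the jump law. For a deterministic nonzero jump the bound is trivial. The jump law enters Eqs. (II.4) and (II.5) only through this constant.

Let $\Pi_\ell$ count the pairs $0\le i,j<\ell$ with $S_i=S_j$. Then $\mathbb E\Pi_\ell\le C\ell^{3/2}$, and the Cauchy–Schwarz inequality gives $R_\ell\ge\ell^2/\Pi_\ell$. Thus $\Pr(R_\ell\ge c\sqrt\ell)\ge1/2$. Dividing $n$ steps into independent blocks of length $\lfloor n^{2/3}\rfloor$ gives

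$$\Pr(R_n<cn^{1/3})\le2^{-\lfloor n^{1/3}\rfloor},\qquad\mathbb Eb^{R_n}\le C_be^{-c_bn^{1/3}}\quad(0<b<1).\tag{A.1}$$

In particular, $\mathbb E\theta_k<\infty$.

A clock ticks in $[t,et]$ with probability $b=\Pr(W\le e-1)<1$, whatever the value of $t$. Suppose that $T_n\le t_0e^K$ for an integer $K\ge1$. One of the $K$ intervals $[t_0e^i,t_0e^{i+1}]$ then contains $\ell=\lceil n/K\rceil$ consecutive times among $T_1,\dots,T_n$. Every site left at those times has a tick in that interval.

There are at most $Kn$ choices of the interval and the first index. Since the clocks are independent of the path,

$$\Pr(T_n\le t_0e^K)\le Kn\,\mathbb Eb^{R_\ell}.$$

Take $K=\lceil n^{1/4}\rceil$ and use $\mathbb E[t_0/T_n]\le e^{-K}+\Pr(T_n\le t_0e^K)$. This proves Eq. (II.4).

## Appendix B: Sums of Stationary Multipliers

We use the standard approximation by finitely dependent sequences [15]. Write $Z_n=\sum_{m\ge0}Z_{n,m}$. Here $Z_{n,0}$ is the centered version of $f(\xi_n)-\lambda V_n$. For $m\ge1$, $Z_{n,m}$ is the centered version of $\lambda(U_n^{[n-m+1]}-U_n^{[n-m]})$.

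Each $Z_{n,m}$ depends only on $\omega_{n-m},\dots,\omega_n$, and $\|Z_{n,m}\|_q\le Ce^{-cm^{1/4}}$. For $k\ge1$,

$$|\operatorname{Cov}(Z_0,Z_k)|\le\|Z_0\|_2\sum_{m\ge k}\|Z_{k,m}\|_2,$$

which is summable in $k$.

For fixed $m$, the terms within each residue class of $n$ modulo $m+1$ are i.i.d. The Doob and Marcinkiewicz–Zygmund inequalities give, for $q\ge2$,

$$\Big\|\max_{k\le n}\Big|\sum_{i=1}^kZ_{i,m}\Big|\Big\|_q\le C(m+1)\sqrt n\,e^{-cm^{1/4}}.\tag{B.1}$$

Summing over $m$ proves the maximal bound in Eq. (II.8).

The truncation to $m\le m_0$ is stationary, finitely dependent, and square integrable, so it satisfies the functional central limit theorem [15]. By Eq. (B.1), the remainder divided by $\sqrt n$ tends to zero in the maximal $L^2$ norm as $m_0\to\infty$, uniformly in $n$. The limiting variances therefore converge to $v$, and the functional limit follows.

## Appendix C: Uniform Restart Estimates

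### 1. Individual Waits Eventually Grow

Let $m=\lfloor\sqrt n\rfloor$. By Eqs. (II.5) and (II.8) and the moments of $\ln W$, the following hold except with probability $O(n^{-q})$, for every $q$:

$$T_{n+1}\ge2T_{n+1-m},\qquad\ln\frac{T_{n+1}}{T_1}\ge\frac{3\kappa n}4,\qquad\sum_{l=n-m+1}^n|\ln W_l|\le\frac{\kappa n}8.$$

The first inequality gives an index $i\in(n-m,n]$ with $\tau_i\ge T_{n+1}/(2m)$. Since $\tau_l\ge W_l\tau_{l-1}$, the other two give $\ln(\tau_n/T_1)\ge5\kappa n/8-\ln(2m)$. Hence

$$\Pr(\tau_n<T_1e^{\kappa n/2})\le C_qn^{-q}\quad\text{for every }q.\tag{C.1}$$

The last index at which this event occurs therefore has all moments.

### 2. Comparison with a Restarted Process

For $j\ge0$, put $\hat T_k=T_{j+1+k}^{[j]}/T_{j+1}^{[j]}$ and $\hat\tau_k=\hat T_{k+1}-\hat T_k$. This process depends only on $\omega_{j+1},\omega_{j+2},\dots$ and has the law of $(T_{k+1}/T_1)_{k\ge0}$.

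For $n>j$, the age in Eq. (I.3) is

$$A_n=\sum_{i=\max(p(n),j)+1}^{n-1}\tau_i+c_n\mathbf 1_{\{p(n)<j\}},$$

where $c_n=T_{j+1}-s_n\in[\tau_j,T_{j+1}]$ when $p(n)<j$. The hatted process obeys the same recursion with $c_n=1$. All coefficients are nonnegative, so induction gives

$$\tau_j\hat\tau_k\le\tau_{j+1+k}\le T_{j+1}\hat\tau_k,\qquad\tau_j\hat T_k\le T_{j+1+k}\le T_{j+1}\hat T_k.\tag{C.2}$$

Take $j=\rho(h)$. Because $\rho$ is a stopping time, the hatted process keeps its law. Let $M$ be the first $k\ge0$ such that $\hat\tau_l\ge e$ for all $l\ge k$. Equation (C.1) gives $M=O_*(1)$, and Eq. (C.2) proves Eq. (III.2). In particular,

$$\rho(eh)-\rho(h)\le M+1=O_*(1).\tag{C.3}$$

### 3. Locating the Restart in Laboratory Time

Let $h_i=he^{-i}$ for $0\le i\le I$, where $h_I\in[t_0,et_0)$. Put $K_i=\rho(h_i)-\rho(h_{i+1})$ for $i<I$, and $K_I=\rho(h_I)$. Equations (C.1) and (C.3) give $K_i=O_*(1)$. Each wait counted by $K_i$ is shorter than $h_i$. Thus

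$$\frac{T_{\rho(h)}}h\le1+\sum_{i=0}^Ie^{-i}K_i=O_*(1).\tag{C.4}$$

Since $T_{\rho+1}>h$, we have $N(h)\le\rho(h)$. Conversely, $T_{\rho(h_i)}\le h$ implies $N(h)\ge\rho(h_i)$. Therefore

$$\rho(h)-N(h)\le\sum_{i=0}^IK_i\,\mathbf 1_{\{T_{\rho(h_i)}>e^ih_i\}}.$$

By Eq. (C.4), the $i$th event has probability at most $Ce^{-i}$. The Cauchy–Schwarz inequality proves the first part of Eq. (III.1). The second part follows from $N(h')\le\rho(h')$ and repeated use of Eq. (C.3).

It remains to control the wait $\tau_\rho$. Given $\rho=n$, the earlier $\omega_i$, and $\xi_n$, the variable $W_n$ has the law (I.2) conditioned on $W_n\ge h/A_n$. The tail $\Pr(W>w)$ lies between two constant multiples of $(1+w)^{-\alpha}$. Hence

$$\Pr\big[\tau_\rho>y(h+A_\rho)\big]\le Cy^{-\alpha},\qquad y\ge1.$$

Together with $A_\rho\le T_\rho$ and Eq. (C.4), this gives $\ln(T_{\rho+1}/h)=O_*(1)$. Equation (C.2) now yields

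$$0\le\ln(T_{\rho+1+k}/h)-\ln\hat T_k\le\ln(T_{\rho+1}/h)\qquad(k\ge0).$$

Finally, Eq. (II.5) applied to $\omega'$ gives $\sup_k|\ln\hat T_k-\sum_{i=1}^kU_i'|=O_*(1)$. This proves Eq. (III.3).

## References

[1] C. Li, Z. Li, Y. Li, H. Liu, and X. C. Xie, *Logarithmic aging diffusion from a multiplicative event clock: Rare event statistics, ultraslow transport, and ensemble–time inequivalence*, arXiv:2607.25374 (2026).

[2] M. A. Lomholt, L. Lizana, R. Metzler, and T. Ambjörnsson, Phys. Rev. Lett. **110**, 208301 (2013).

[3] C. Li, H. Liu, and X. C. Xie, *The route of random process to ultraslow aging phenomena*, arXiv:2409.14422 (2024).

[4] C. Li, Q. Feng, T. Zhou, H. Liu, and X. C. Xie, *Rare-event-induced ergodicity breaking in logarithmic aging systems*, arXiv:2504.12658 (2025).

[5] L. Speidel, R. Lambiotte, K. Aihara, and N. Masuda, Phys. Rev. E **91**, 012806 (2015).

[6] A. Moinet, M. Starnini, and R. Pastor-Satorras, New J. Phys. **21**, 093032 (2019).

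[7] A. S. Bodrova, A. V. Chechkin, A. G. Cherstvy, and R. Metzler, New J. Phys. **17**, 063038 (2015).

[8] C. Sabot, Probab. Theory Relat. Fields **151**, 297 (2011); C. Sabot and L. Tournier, Ann. Inst. H. Poincaré Probab. Stat. **47**, 1 (2011).

[9] J. Hawkes, Z. Wahrsch. Verw. Gebiete **37**, 243 (1977); J. Bertoin and J. Pitman, Electron. J. Probab. **5**, paper 7 (2000).

[10] J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996), Chap. III.

[11] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); J. D. Esary, F. Proschan, and D. W. Walkup, Ann. Math. Stat. **38**, 1466 (1967).

[12] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976), Sec. 4.

[13] A. Dvoretzky and P. Erdős, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (University of California Press, 1951), p. 353.

[14] V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Chap. III.

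[15] P. Billingsley, *Convergence of Probability Measures* (Wiley, 1968), Secs. 20–21.
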